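# Bit-wise Unequal Error Protection with Feedback for Any Number of Layers: Expected Decoding Time to Second Order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bit-wise unequal error protection is studied for variable length block codes with feedback, with no restriction on the number of layers, their sizes or their error probabilities. The least expected decoding time is determined by an explicit formula to within $O(\sqrt n)$, where $n$ is the message length plus the logarithm of the inverse of the smallest error probability. This gives the achievable exponents as a function of cumulative rate. When all error probabilities are at most $1/n$, the $\sqrt n$ term is found exactly. It is a sum of expected maxima of Brownian motion, one for each corner of a convex region attached to the channel. Without corners the remainder is $O(n^{1/3}\ln n)$, and on binary symmetric channels the exponent $1/3$ is optimal.

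## I. Introduction

Some parts of a message often matter more than others. In bit-wise unequal error protection (UEP) the message is divided into $\ell$ layers, and each layer has its own error constraint. We ask how long a variable length code with noiseless feedback must run to meet all of these constraints.

For one layer, Burnashev [1] found the optimal error exponent, and Yamamoto and Itoh [2] attained it with a two-phase scheme. Polyanskiy, Poor and Verdú [3] treated non-vanishing error probabilities. Yavas [4] recently settled the logarithmic second-order term.

For several layers, Borade, Nakiboğlu and Zheng [5] found the exponents at capacity. The closest work to ours is that of Nakiboğlu, Gorantla, Zheng and Coleman [6, Theorem 2], who found the region of rates and exponents for every fixed $\ell$. Their theorem is a first-order statement and involves an auxiliary time sharing vector. Their inner bound gives away order $\sqrt{\ell n\ln n}$ nats at length $n$. They identify fixed $\ell$ as the chief limitation, and ask for a formulation in terms of cumulative rate.

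We strengthen that theorem in three ways.

- We give the least expected decoding time to within $O(\sqrt n)$, with a constant depending only on the channel. Every bit may be its own layer, and error probabilities need not vanish.
- For error probabilities at most $1/n$ we determine the $\sqrt n$ term, uniformly in $\ell$. In contrast to the one-layer problem, it can be positive.
- For channels on which this term is always zero, we bound the remainder by $O(n^{1/3}\ln n)$ and show that $1/3$ cannot be lowered in general.

Several ingredients are borrowed. Our codes combine posterior matching [7], [8] with Kudryashov's explicit rejection signal [9], which [6] also uses. The supermartingale that localizes the posterior is in the spirit of Burnashev and Zigangirov [10]. Abandoning transmission at random comes from [3], and the stopping times in the converse come from [11] and [6]. Expected Gaussian maxima are known to give second-order terms in sequential testing [12], [13].

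Section II introduces the channel quantities and Section III states the results. Sections IV and V present the inner and outer bounds. Proofs are in the Appendices.

## II. Preliminaries

### A. Channel Model

As in [6], the channel $W$ is discrete and memoryless, with $W_x(y)\ge\lambda>0$ for all $x,y$. We assume that its capacity $C$ is positive and, after merging duplicates, that its rows are distinct. Put $D=\max_{x,x'}D(W_x\|W_{x'})$. An input law $\mu$ has output law $\mu W$ and mutual information $I(\mu)$.

The letter $c$ denotes positive constants that depend only on $W$ and may change from place to place. We write $o_P$ for little-$o$ in probability, and $B$ for standard Brownian motion.

We use the martingale central limit theorem [14] for sequences of martingales $Z^{(n)}$ that start at zero and have uniformly bounded increments. If the total predictable variation is $nd+o_P(n)$, the terminal value divided by $\sqrt n$ converges in law to $\mathcal N(0,d)$. If $\langle Z^{(n)}\rangle_{\lfloor nt\rfloor}=ndt+o_P(n)$ for each $t$, the rescaled paths converge in law to $\sqrt d\,B$. Our second moments are always $O(n)$, so convergence also holds in Wasserstein distance, that is, uniformly over 1-Lipschitz test functions.

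### B. Actions

An *action* is a pair $(\mu,\nu)$ of input laws. For $X\sim\mu$ and the resulting output $Y$, let
$$\xi=\ln\frac{W_X(Y)}{\mu W(Y)},\qquad \zeta=\ln\frac{\mu W(Y)}{\nu W(Y)}.$$
The *mean* of the action is $\mathbf E(\xi,\zeta)=(I(\mu),D(\mu W\|\nu W))$. Let $\mathcal K$ be the convex hull of all means. It is the region under the graph of the function $J$ of [6] on $[0,C]$.

For $0\le\gamma\le1$, let $\psi(\gamma)$ be the maximum over actions of
$$I(\mu)+\gamma D(\mu W\|\nu W)=(1-\gamma)I(\mu)+\gamma\sum_x\mu(x)D(W_x\|\nu W).\tag{1}$$
This expression is concave in $\mu$. The function $\psi$ is convex, with $\psi(0)=C$ and $\psi(1)=D$.

Let $(\rho(\gamma),j(\gamma))$ be the mean of a maximizer. Then $\rho$ is nonincreasing, $j$ is nondecreasing and positive for $\gamma>0$, and $j=\psi'$ almost everywhere. Hence
$$(1/\psi)'=-j/\psi^2,\qquad(\gamma/\psi)'=\rho/\psi^2.\tag{2}$$

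### C. The Measure of a Channel

Put $s(\gamma)=j/(\rho+j)$, and define a finite measure $m$ on $(0,1]$ by
$$\int f\,dm=\frac{f(1)}D+\int_0^1f(s(\gamma))\,\frac{\rho(\gamma)+j(\gamma)}{\psi(\gamma)^2}\,d\gamma .$$
Write
$$\Lambda_s(u,v)=su-(1-s)v,\qquad N(u,v)=\int\max\{su,(1-s)v\}\,m(ds).$$

A *corner* is a point $s\in(0,1)$ with $m_s:=m(\{s\})>0$. It corresponds to a maximal interval $(\gamma^-,\gamma^+)$ on which $(\rho,j)$ equals a fixed point $P_s=(\rho_s,j_s)$. The boundary of $\mathcal K$ has a kink at $P_s$. Actions with mean $P_s$ are *corner actions*, and we put
$$\sigma_s^2=\frac1{\rho_s}\min_{\text{corner actions}}\operatorname{Var}\Lambda_s(\xi,\zeta).$$

**Lemma 1.**

(a) $\mathcal K=\{(u,v)\ge0:N(u,v)\le1\}$, and $N(u,v)=\max_\gamma(u+\gamma v)/\psi(\gamma)$ for $u,v\ge0$.

(b) There are finitely many corners, and each has $\sigma_s>0$. In a corner action, $\nu$ is a point mass and $\mathbf E[(\xi,\zeta)\mid X]=P_s$.

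(c) The non-atomic part of $m$ has a bounded density.

(d) Binary input channels have no corner. The $k$-ary symmetric channel has a corner for every $k\ge3$.

## III. Problem Statement and Main Results

### A. Problem Statement

The message $M=(M_1,\dots,M_\ell)$ is uniform on $\mathcal M_1\times\dots\times\mathcal M_\ell$, where $|\mathcal M_i|\ge2$. The input at time $t$ is a function of $(M,Y^{t-1})$. At a stopping time $T$ of the outputs, the receiver declares $\hat M$. Write $M^i=(M_1,\dots,M_i)$.

Given $0<\epsilon_1\le\dots\le\epsilon_\ell<1$, let $T^*$ be the infimum of $\mathbf ET$ over codes with
$$\mathbf P[\hat M^i\ne M^i]\le\epsilon_i,\qquad i=1,\dots,\ell .$$
This is the error criterion of [6]. Put
$$A_i=\sum_{k\le i}\ln|\mathcal M_k|,\qquad b_i=\ln\frac1{\epsilon_i},\qquad n=A_\ell+b_1,$$
$$g_i(s)=sA_i+(1-s)b_i,\qquad h(s)=\max_ig_i(s),\qquad \Phi_k=\int\max_{i\le k}g_i\,dm .$$
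Let $\Phi_0=0$ and $\Phi=\Phi_\ell$. Note that $\ell\le2n$ and that $\Phi$ is of order $n$.

### B. Main Results

**Theorem 1.** For every number of layers, all layer sizes and all error targets,
$$\Big|T^*-\sum_{k=1}^\ell(1-\epsilon_k)(\Phi_k-\Phi_{k-1})\Big|\le c\sqrt n .$$

In particular, $T^*/\Phi\to1$ when $n\to\infty$ and $\epsilon_\ell\to0$. For one layer, $\Phi=A_1/C+b_1/D$, which is Burnashev's formula. For fixed $\ell$ we recover [6, Theorem 2] with the time sharing vector eliminated. With one layer per bit we obtain the cumulative rate formulation.

**Corollary 1.** Let $E:(0,R]\to[0,\infty)$ be bounded and nonincreasing. Consider codes indexed by $k$, with $\lfloor kR/\ln2\rfloor$ bits, $\mathbf ET\le k+o(k)$ and vanishing error probability. The first $i$ bits can have error probability at most $e^{-kE(i\ln2/k)}$, simultaneously for all $i$, if and only if
$$\int\sup_{0<r\le R}\{sr+(1-s)E(r)\}\,m(ds)\le1 .$$

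The second-order term is
$$\Psi=\sum_{\text{corners }s}m_s\Big(\mathbf E\max_i\{g_i(s)+\sigma_sB(A_i)\}-h(s)\Big).$$
It satisfies $0\le\Psi\le c\sqrt n$.

**Theorem 2.** Suppose $n\ge2$ and $\epsilon_\ell\le1/n$.

(a) As $n\to\infty$, uniformly in the number of layers, their sizes and their targets,
$$T^*=\Phi+\Psi+o(\sqrt n).$$

(b) If the channel has no corner, then $-c\ln n\le T^*-\Phi\le cn^{1/3}\ln n$.

(c) On every binary symmetric channel there are such problems, with $n\to\infty$, for which $T^*-\Phi\ge cn^{1/3}$.

At a corner $s$, two layers with $(A_2-A_1,\,b_1-b_2)=tP_s$ give $\Psi\ge m_s\sigma_s\sqrt{t\rho_s/2\pi}$. Taking $t$ of order $n$ shows that the error term of Theorem 1 has the optimal order on every channel with a corner.

Bounded $n$ is covered by repetition coding, so from now on $n$ is large.

## IV. Achievability

We first build a shrinking interval that contains the message. We then add a rejection signal, and finally choose the actions. Throughout this section,
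$$\theta=n^{-1/3},\qquad\Delta=n^{1/3}\ln n,\qquad w=n^{2/3}\ln n .$$
Common randomness is allowed at first and is removed in Lemma 4.

### A. Policies and Posterior Matching

A *policy* runs for $O(n)$ channel uses. Before each use, the receiver chooses a *request* in $\mathcal K$ and draws an action from a finite mixture with that mean. The action is then adjusted twice.

1. The law $\mu$ is replaced by a random vertex of the polytope $\{\mu':\mu'W=\mu W\}$, with average $\mu$. This preserves the law of $(\xi,\zeta)$ and makes the rows in the support linearly independent.
2. Write $\mu=(1-p)\delta_a+p\mu'$, where $a$ is a most likely letter and $\mu'(a)=0$. If $0<p<\theta$, replace $p$ by $\theta$ with probability $p/\theta$, and by $0$ otherwise.

Call the result at use $k$ $(\mu_k,\nu_k)$. Let $(U_k,V_k)$ be the sum of the first $k$ values of $(\xi,\zeta)$. The *noise* $\Xi_k$ is $(U_k,V_k)$ minus the sum of the first $k$ requests.

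The transmitter holds a uniform point $\Theta\in[0,1]$. At use $k$, choose $y^*$ to maximize $\sum_x\mu_k(x)|W_x(y)-\mu_kW(y)|$, and order the letters by increasing $W_x(y^*)$. Cut $[0,1]$, in this order, into intervals of posterior probabilities $\mu_k(x)$. The input is the letter whose interval contains $\Theta$. We call the resulting law *ideal*.

Let $F_k$ be the ideal posterior distribution function of $\Theta$ after $k$ uses. Define the nested intervals
$$S_k=\{\vartheta:\ n^{-7}\le F_{k'}(\vartheta)\le1-n^{-7}\text{ for all }k'\le k\}.$$

**Lemma 2.** Let $\phi_k(x,y)$ be functions bounded by $c$ and known to the receiver before use $k$. Let $\bar\phi_k$ be the average of $\phi_k$ under $\mu_k(x)W_x(y)$. Under the ideal law, $\sum_k(\phi_k(X_k,Y_k)-\bar\phi_k)$ is a sum of two martingales, in different filtrations. Their increments are bounded by $c$ and vanish when $\phi_k=0$.

**Lemma 3.** Under the ideal law, $|\mathbf E\,\Xi_\tau|\le c\Delta$ for every stopping time $\tau$ of the receiver. Moreover, on a *good event* of probability $1-O(n^{-5})$:

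(a) the noise changes by at most $c\Delta$ within any $3w$ consecutive uses;

(b) $\Theta\in S_k$ and $\big|\ln(1/|S_k|)-U_k\big|\le c\Delta$ for all $k$.

### B. From a Policy to a Code

Assign equal subintervals of $[0,1]$ to the messages in lexicographic order. Each value of $M^i$ then occupies a *level $i$ cell* of length $e^{-A_i}$. The transmitter follows posterior matching while $\Theta\in S_{k-1}$. Otherwise it signals rejection by drawing $X_k$ from $\nu_k$. The receiver always computes as if the law were ideal.

**Lemma 4.** Suppose a policy has receiver stopping times $\tau_1\le\dots\le\tau_\ell\le\tau$ such that, with ideal probability $1-O(n^{-5})$,
$$|S_{\tau_i}|\le e^{-A_i-\Delta}\quad\text{and}\quad V_\tau-V_{\tau_i}\ge b_i\qquad\text{for all }i.\tag{3}$$
Then $T^*\le\mathbf E\tau+c$.

### C. Following the Convex Hull

Take the convex hull of $(0,0)$, $(0,b_1)$, $(A_\ell,0)$ and the points $(A_i,b_i)$. Let $(z_1(t),b_1-z_2(t))$ traverse its upper right boundary from $(0,b_1)$ to $(A_\ell,0)$, with $N(z')=1$. Let $t_i$ be the first time at which $z_1=A_i$.

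The direction $\bar s=z_2'/(z_1'+z_2')$ increases from $0$ to $1$, and $z_1'$ is nonincreasing. Also
$$\Lambda_s(z')=(s-\bar s)(z_1'+z_2'),\qquad z_1'+z_2'\ge C.\tag{4}$$
For a Lipschitz path $\Gamma$ starting at the origin, put
$$\mathcal H_s(\Gamma)=\int\max\{s\Gamma_1',(1-s)\Gamma_2'\}\,dt=(1-s)\Gamma_2(\text{end})+\int\Lambda_s(\Gamma')^+dt.\tag{5}$$
By (4), $\mathcal H_s(z)=(1-s)b_1+\max_t\Lambda_s(z(t))=h(s)$. Integrating against $m$ shows that the traversal takes time exactly $\Phi$. Our policy follows $z$ while compensating for the noise.

*Correction.* Divide $[0,\Phi]$ into windows of lengths between $w$ and $2w$. The receiver estimates the noise by using $\ln(1/|S_k|)$ in place of $U_k$, or $0$ if $|S_k|=0$. Let $G(0)=0$. In each window, $G$ moves linearly to the estimate available at the start of that window, with each coordinate of $G'$ clipped to $[-\kappa,\kappa]$. Here $\kappa=c_0n^{-1/3}$ for a large constant $c_0$.

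*Planned path.* Put $\eta=\kappa/C$. The *stretch* of a corner $s$ is $[t^-,t^+]$, where
$$t^-=\inf\{t:\bar s(t)\ge s-\eta\},\qquad t^+=\inf\{t:\bar s(t)>s+\eta\}.$$
Both ends correspond to hull vertices $(A_i,b_i)$. Let $I_s=\{i:t^-\le t_i\le t^+\}$.

Let $\Gamma_1$ be the running maximum of $z_1-G_1$. Off the stretches, let $\Gamma_2=z_2-G_2$. On the stretch of $s$, define $\Gamma_2$ by $\Lambda_s(\Gamma)=L$, where
$$e(t)=\max_{i\in I_s}\{g_i(s)-(1-s)b_1-c_1\kappa|t-t_i|\}-\Lambda_s(G(t)),$$
$$L(t)=\min\Big\{\max_{[t^-,t]}e,\ \ e(t)+2c_1\kappa(t^+-t)\Big\}.$$
The constant $c_1$ is chosen so that $\Lambda_s(z)$ and $\Lambda_s(G)$ are $c_1\kappa$-Lipschitz on the stretch. Thus $L$ rises only when a constraint forces it to, and falls only towards the end. In each window, $\Gamma$ is known from the start of that window.

*Requests.* Replace $\Gamma_2'$ by its positive part. Treat a velocity $P$ as $N(P)$ uses per unit time, each with request $P/N(P)$. On a stretch, first split the velocity into $(1-\theta')P_s$ and a remainder, where $\theta'=n^{-1/9}$. Serve the first part with a corner action attaining $\sigma_s$.

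Combine consecutive fractions of a use into whole uses by mixing, padding the last use of each window with the request $(0,0)$. Let $\tau_i$ be the use in which time $t_i$ is reached. Finally, for a large constant $c_2$, add $\lceil c_2\Delta\rceil$ requests $(C,0)$ at the beginning and equally many requests $(0,D)$ at the end. Let $\tau$ be the total number of uses.

**Lemma 5.** For all targets, $T^*\le\Phi+\Psi+o(\sqrt n)$ uniformly. If there is no corner, $T^*\le\Phi+c\Delta$.

## V. Converse

### A. The Actions of an Arbitrary Code

Fix a code that meets the targets. All our lower bounds are $O(n)$, so we may assume $\mathbf ET=O(n)$. Let $\pi_t$ be the posterior of $M$ given $Y^t$. Let $\mu_t$ be the law of $X_t$ given $Y^{t-1}$, and put $q_t=\mu_tW$.

Set $\delta=n^{-3}$. Layer $i$ is *settled* at the first time $t\le T$ at which some value of $M^i$ has posterior at least $1-\delta$. Let $\mathcal A_i$ be the set of messages whose prefix differs from that value. Let $T_i$ be the settling time, or $T$ if there is none. Then $T_1\le\dots\le T_\ell$.

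To handle all layers at once, consider the measure on messages
$$\omega_t=\sum_{i\text{ settled by time }t}e^{b_i}\,\pi_t(\,\cdot\cap\mathcal A_i).$$
Let $\nu_{t+1}$ be the law of the next input when the message is drawn in proportion to $\omega_t$. If $\omega_t=0$, take $\nu_{t+1}=\mu_{t+1}$. The actions $(\mu_t,\nu_t)$ define $\xi_t,\zeta_t$ and their sums $U_t,V_t$. Denote their means by $(I_t,D_t)$.

**Lemma 6.** Outside an event of probability $O(n^{-2})$, we have $V_T-V_{T_i}\ge b_i-c\ln n$ for every $i$, and $U_{T_i}\ge A_i-c\ln n$ whenever $\hat M^i=M^i$. If $\epsilon_\ell\le1/n$, then
$$\Upsilon=\max_i\max\{0,\ A_i-U_{T_i},\ b_i-V_T+V_{T_i}\}$$
satisfies $\mathbf E\Upsilon\le c\ln n$.

### B. Outer Bounds

**Lemma 7.** For all targets, $\mathbf ET\ge\sum_k(1-\epsilon_k)(\Phi_k-\Phi_{k-1})-c\sqrt n$.

For the finer bounds, assume $\epsilon_\ell\le1/n$. Assign a layer $i(s)$ to each $s$, and put
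$$\alpha_t=\int s\,\mathbf 1\{t\le T_{i(s)}\}\,dm,\qquad\beta_t=\int(1-s)\mathbf 1\{t>T_{i(s)}\}\,dm .$$
On every sample path,
$$T=\sum_{t\le T}(1-\alpha_t\xi_t-\beta_t\zeta_t)+\int\big[sU_{T_{i(s)}}+(1-s)(V_T-V_{T_{i(s)}})\big]dm.\tag{6}$$
The *slack* $d_t=1-\alpha_tI_t-\beta_tD_t$ is at least $1-N(I_t,D_t)\ge0$.

If $i(\cdot)$ is deterministic, then $\alpha_t$ and $\beta_t$ are predictable. Taking expectations in (6) and using Lemma 6 gives
$$\mathbf E\sum_{t\le T}d_t+\int\mathbf E\big[s|U_{T_{i(s)}}-A_{i(s)}|+(1-s)|V_T-V_{T_{i(s)}}-b_{i(s)}|\big]dm\le\mathbf ET-\int g_{i(s)}(s)\,dm+c\ln n.\tag{7}$$
In particular,
$$T^*\ge\Phi-c\ln n.\tag{8}$$

Identity (6) also allows $i(s)$ to be chosen after the transmission has ended. Doing so at the corners produces $\Psi$.

**Lemma 8.** If $\epsilon_\ell\le1/n$, then $T^*\ge\Phi+\Psi-o(\sqrt n)$ uniformly.

**Lemma 9.** On every binary symmetric channel there are problems with $n\to\infty$, $\epsilon_\ell\le1/n$ and $T^*\ge\Phi+cn^{1/3}$.

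## VI. Conclusions

For small error probabilities, the cost of bit-wise UEP is to first order the length of the upper right boundary of a convex hull. The requirements determine the hull, and the channel determines only how length is measured. Noise adds a term of order $\sqrt n$ only along parts of the boundary that point towards corners of $\mathcal K$.

We have not determined the $\sqrt n$ coefficient when some targets exceed $1/n$, or whether the logarithm in the upper bound of Theorem 2(b) is needed. That bound concerns the worst case over layer structures. For a single layer, [4] is sharper.

## Appendix

### A. Proof of Lemma 1

(a) The points $(0,0)$ and $(0,D)$ are means. If $(u,v)$ is a mean, so is $(u,0)$, by taking $\nu=\mu$. Hence $\mathcal K$ is closed under decreasing coordinates within the quadrant. It is therefore cut out by the inequalities $u+\gamma v\le\psi(\gamma)$ for $0\le\gamma\le1$. Those with $\gamma>1$ follow from $u+v\le D$.

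By (2),
$$N(u,v)=\frac uC+\int_0^1\frac{(\rho v-ju)^+}{\psi^2}\,d\gamma .$$
The derivative of $(u+\gamma v)/\psi$ is $(\rho v-ju)/\psi^2$, whose numerator is nonincreasing. So the right side is the maximum of $(u+\gamma v)/\psi$.

(b) A corner action maximizes (1) for an interval of $\gamma$. Strict convexity of $D(\mu W\|\cdot)$ forces $\nu=\delta_r$ for some $r$. The gradient of (1) along the support of $\mu$ vanishes for two values of $\gamma$. Thus the gradients of $I(\mu)$ and of $D(\mu W\|W_r)$ both vanish along that support, which says that $\mathbf E[(\xi,\zeta)\mid X]=P_s$.

Consequently $\rho_s$ is the capacity of the channel restricted to the support. This leaves finitely many possible corners. If $\Lambda_s(\xi,\zeta)$ were constant, all rows in the support would coincide and $\rho_s$ would be zero. Compactness gives $\sigma_s>0$.

(c) Let $O$ be $(0,1)$ with the closed intervals on which $\psi$ is affine removed. We claim that, for all but finitely many $\gamma\in O$, the gradient of $D(\mu W\|W_r)$ along the support of any maximizer $(\mu,\delta_r)$ has norm at least $c$.

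Otherwise there are distinct $\gamma_k\in O$ and maximizers $(\mu_k,\delta_r)$ with a common support, such that $\mu_k\to\mu$ and these gradients tend to zero. By stationarity, the gradients of $I$ tend to zero too. By concavity, $\mu$ maximizes (1) on that face for every $\gamma$. So $(\mu,\delta_r)$ is a global maximizer at both $\gamma_1$ and $\gamma_2$. Then $\psi$ is affine between them, a contradiction.

Moving $\mu$ along this gradient by a small multiple of $t$ gives $\psi(\gamma+t)\ge\psi(\gamma)+tj(\gamma)+ct^2$ for small $|t|$. Hence $j'\ge c$ almost everywhere on $O$. Since $\rho'=-\gamma j'$, we get $s'=j'\psi/(\rho+j)^2\ge c$ there. As $s(\gamma)$ is monotone, (c) follows.

(d) In a corner action, $\mathbf E[\zeta\mid X=r]$ would be nonpositive, so $\mu(r)=0$ by (b). The support of $\mu$ has at least two letters, so there are at least three inputs.

For the $k$-ary symmetric channel, (1) with $\nu=\delta_r$ equals $(1-\gamma)I(\mu)+\gamma(1-\mu(r))D$. Since $I$ is Lipschitz, the uniform law on the letters other than $r$ is a maximizer for all $\gamma$ near $1$. Its mutual information is positive when $k\ge3$. ∎

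### B. Proofs of Lemmas 2 and 3

*Lemma 2.* By linear independence there is a function $\chi_k(y)$, bounded by $c$, such that $\sum_yW_x(y)[\phi_k(x,y)-\chi_k(y)]=0$ on the support of $\mu_k$. Take $\chi_k=0$ when $\phi_k=0$. Then $\phi_k(X_k,Y_k)-\chi_k(Y_k)$ is a martingale difference for the transmitter, and $\chi_k(Y_k)-\bar\phi_k$ is one for the receiver. ∎

*Lemma 3.* The mean of an action has bounded second derivatives in $\mu$. The second adjustment therefore biases it by at most $c\theta^2$ per use, and by $O(n^{1/3})$ in total. Apart from this bias, $\Xi$ is the sum of the martingales of Lemma 2 and a martingale coming from the draws of the actions. Optional stopping gives the first assertion, and Azuma's inequality gives (a).

Each $F_k(\Theta)$ is uniform, so $\Theta$ lies in every $S_k$ with probability $1-O(n^{-6})$. The posterior density at $\Theta$ is $e^{U_k}$, and therefore
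$$\mathbf P\big[\Theta\in S_k,\ e^{U_k}|S_k|\le n^{-7}\big]\le n^{-7}.$$
This bounds $\ln(1/|S_k|)-U_k$ from above. For the opposite bound, we show that old cut points leave $S_k$.

Let $p_k=1-\max_x\mu_k(x)$, so that $p_k=0$ or $p_k\ge\theta$. Fix $\vartheta$ with $F=F_{k-1}(\vartheta)\in(0,1)$. Then
$$\mathbf P[Y_k=y^*\mid\Theta>\vartheta]-\mathbf P[Y_k=y^*\mid\Theta<\vartheta]=\frac{f(F)}{F(1-F)},$$
where probabilities are conditional on the receiver's knowledge,
$$f(F)=\int_0^F[\mu_kW(y^*)-W_{x(u)}(y^*)]\,du,$$
and $x(u)$ is the letter at quantile $u$.

The function $f$ is concave and vanishes at $0$ and $1$. Its maximum is $\frac12\sum_x\mu_k(x)|W_x(y^*)-\mu_kW(y^*)|$, which is at least $cp_k$ because the rows are distinct. So the displayed difference is at least $cp_k$. The two conditional output laws thus have Bhattacharyya coefficient at most $e^{-cp_k^2}\le e^{-c\theta p_k}$. By Bayes' rule,
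$$\sqrt{F_k(\vartheta)(1-F_k(\vartheta))}\ \exp\Big(c\theta\sum_{k'<l\le k}p_l\Big),\qquad k\ge k',$$
is a supermartingale.

Apply the maximal inequality to every $k'$ and every cut point made by time $k'$. There are $O(n^2)$ such pairs. For a large constant $c_3$, outside probability $O(n^{-5})$, none of these points lies in $S_k$ once $\sum_{k'<l\le k}p_l\ge c_3\Delta$.

Given $k$, take the largest $k'$ with this property, or $k'=0$ if there is none. The posterior density at time $k'$ is constant on $S_k$, so $|S_k|\le e^{-U_{k'}}$.

It remains to bound $U_k-U_{k'}$. We have $\sum_{k'<l\le k}p_l\le c_3\Delta+1$, so at most $c\Delta/\theta$ of these uses have $p_l>0$. If $a_l$ is a most likely letter, then $\xi_l\le c(p_l+\mathbf 1\{X_l\ne a_l\})$. Apply Lemma 2 and Azuma's maximal inequality to the first $c\Delta/\theta$ such uses after each possible $k'$. Outside probability $O(n^{-5})$,
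$$U_k-U_{k'}\le c\Delta+c\sqrt{(\Delta/\theta)\ln n}\le c\Delta .\qquad∎$$

### C. Proof of Lemma 4

Transmission proceeds in rounds. In each round, apply a fresh uniform cyclic shift to every sub-message, and draw $\Theta$ uniformly from the cell of the shifted message. The rounds are then independent and identically distributed.

At time $\tau$ the receiver accepts if, for every $i$, the interval $S_{\tau_i}$ is nonempty and lies in one level $i$ cell, and $V_\tau-V_{\tau_i}\ge b_i$. It then declares the message whose cell contains $S_{\tau_\ell}$. Otherwise a new round begins.

The true and ideal processes agree until $\Theta$ leaves $S_k$. The point $\Theta$ is within $e^{-A_i-\Delta}$ of the boundary of its level $i$ cell with probability at most $2e^{-\Delta}$. Thus a round is accepted with probability $1-O(n^{-5})$, and $\mathbf ET\le\mathbf E\tau+1$.

An accepted round with $\hat M^i\ne M^i$ has $\Theta\notin S_{\tau_i}$, an event of probability $O(n^{-5})$. On this event all later outputs have laws $\nu_kW$, so $e^{V_k-V_{\tau_i}}$ is a martingale of mean one. Acceptance then has conditional probability at most $e^{-b_i}$. Hence $\mathbf P[\hat M^i\ne M^i]\le cn^{-5}\epsilon_i$.

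It follows that
$$T+n^2\sum_i\epsilon_i^{-1}\mathbf 1\{\hat M^i\ne M^i\}$$
has mean at most $\mathbf E\tau+2$. Fix all auxiliary randomness so that its conditional mean is no larger. Since $\mathbf E\tau+2<n^2$, the resulting deterministic code meets every target. ∎

### D. Proof of Lemma 5

*Step 1: the planned path.* While $z_1'>\kappa$ we have $\Gamma_1=z_1-G_1$. This covers all stretches. Afterwards $\Gamma_1'$ is either $0$ or $z_1'-G_1'$. So $|\Gamma'-z'|\le\kappa$ coordinatewise off the stretches. On a stretch, both $\Gamma'$ and $z'$ equal $P_s+O(\kappa)$. Each window therefore takes at most $3w$ uses.

By Lemma 3, for large $c_0$ there is no clipping on the good event, and $G(t)$ stays within $c\Delta$ of the noise throughout its window. In particular, $|\mathbf EG(t)|\le c\Delta$ for every $t$.

While $\Gamma_1$ is constant, the laws $\mu_k$ are point masses, so the first coordinate of the noise is constant. Then $G_1$ changes by at most $c\Delta$. Since $z_1$ is nondecreasing, on the good event
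$$0\le\Gamma_1-(z_1-G_1)\le c\Delta.\tag{9}$$

On a stretch, $e\le\Lambda_s(z-G)$ with equality at both ends. The function $L$ is the minimum of a nondecreasing and a nonincreasing function, so it is unimodal. It satisfies $L\ge e$, with equality at the ends. Thus $\Gamma$ is continuous, and
$$\max L=\max e=\max_{i\in I_s}\{g_i(s)-\Lambda_s(G(t_i))\}-(1-s)b_1.\tag{10}$$

*Step 2: reliability.* For every $i$,
$$\Gamma_1(t_i)\ge A_i-G_1(t_i),\qquad\Gamma_2(t_i)\le b_1-b_i-G_2(t_i).$$
The second inequality follows from $L\ge e$ on a stretch, and from the definition of the hull elsewhere. Also $\Gamma_2(\Phi)=b_1-G_2(\Phi)$. On the good event, the noise cancels $G$ to within $c\Delta$. For large $c_2$, the initial and final requests and Lemma 3(b) therefore give (3).

*Step 3: the number of uses.* Splitting the velocity on the stretch of $s$ changes the integrand of $N$ only at points $s'$ with $0<|s'-s|\le c\kappa/\theta'$, and there by at most $c\kappa$. By Lemma 1(c), it costs at most $cn\kappa^2/\theta'=O(n^{4/9})$ uses. Hence
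$$\tau\le\int\mathcal H_s(\Gamma)\,dm+c\Delta+O(n^{4/9}),\tag{11}$$
and the last term is absent when there is no corner.

For $s=1$, (9) gives $\mathbf E\mathcal H_1(\Gamma)\le h(1)+c\Delta$.

Next let $s<1$ be farther than $2\eta$ from every corner, and let $t(s)$ be a time at which $\bar s$ crosses $s$. This time is not interior to a stretch. By (4) and (5),
$$\mathcal H_s(\Gamma)\le(1-s)\Gamma_2(\Phi)+\Lambda_s(\Gamma(t(s)))+c\kappa\,\big|\{t:|\bar s(t)-s|\le c\kappa\}\big| .$$
The first two terms have total mean at most $h(s)+c\Delta$. By Lemma 1(c), the last term integrates to at most $c\kappa^2n\le c\Delta$.

The remaining non-atoms have measure at most $c\kappa$, and satisfy $\mathcal H_s(\Gamma)\le h(s)+c\kappa n$. They also contribute an excess of at most $c\Delta$. With Lemma 4, this proves the assertion for channels without corners.

*Step 4: the corners.* Let $s$ be a corner. By (4) and the choice of $\eta$, the function $\Lambda_s(\Gamma)$ is nondecreasing before the stretch and nonincreasing after it. It is therefore unimodal on $[0,\Phi]$. By (5) and (10),
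$$\mathbf E\mathcal H_s(\Gamma)\le\mathbf E\max_{i\in I_s}\{g_i(s)-\Lambda_s(\Xi_{\tau_i}-\Xi_{\tau_{i_0}})\}+c\Delta,\qquad i_0=\min I_s .$$
Uniformly over $I_s$, we have $\tau_i-\tau_{i_0}=(A_i-A_{i_0})/\rho_s+o(n)$.

All but $o(n)$ uses in the stretch draw the chosen corner action with probability $1-O(\theta')$. The second adjustment does not affect these draws. Indeed, the vertices in the first adjustment are again corner actions, and mutual information $\rho_s>0$ keeps $p$ bounded away from zero.

The other actions, and the randomness of the draws, contribute to $\Lambda_s(\Xi)$ a bias $O(n^{1/3})$ and martingales of total variance $o(n)$. By Doob's inequality, these contributions are uniformly $o(\sqrt n)$ in mean.

At the corner draws, Lemma 1(b) makes $\Lambda_s(\xi,\zeta)$ a martingale difference for the transmitter. Its conditional variance is a function of $X_k$. By Lemma 2, its predictable variation over $k$ uses is $\rho_s\sigma_s^2k+o_P(n)$.

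The maximum above is a 1-Lipschitz function of the path. Apply the functional central limit theorem along subsequences on which $(t^+-t^-)/n$ converges. It gives
$$\mathbf E\mathcal H_s(\Gamma)\le\mathbf E\max_i\{g_i(s)+\sigma_sB(A_i)\}+o(\sqrt n).$$
This holds along every sequence of problems, and hence uniformly. Combine it with (11) and Lemma 4. ∎

### E. Proof of Lemma 6

Bayes' rule gives $|\omega_{t+1}|\ge|\omega_t|e^{-\zeta_{t+1}}$ for the total masses. One use multiplies a posterior probability by at least $\lambda$. So a settled layer has $\lambda\delta\le\pi_{T_i}(\mathcal A_i)\le\delta$, and
$$|\omega_T|\ge\lambda\delta\,e^{b_i-(V_T-V_{T_i})}.\tag{12}$$

Let $e_i=\mathbf P[\hat M^i\ne M^i\mid Y^T]$. By Markov's inequality, outside probability $3\ell\delta$ we have $e_i\le\epsilon_i/\delta$ for all $i$, and $\pi_T(\mathcal A_i)\le1/2$ for all settled $i$.

The latter bound makes the settled prefix a most likely one at time $T$, so $\pi_T(\mathcal A_i)\le e_i$. Hence $|\omega_T|\le\ell/\delta$, and (12) gives the bound on $V$ for settled layers. An unsettled layer has $e_i>\delta$, so $b_i\le2\ln(1/\delta)$ and the bound is trivial.

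Next, $U_t=A_\ell+\ln\pi_t(M)$. Outside probability $\delta$, the posterior at time $T_i$ of the true message, given its prefix $M^i$, is at least $\delta e^{A_i-A_\ell}$. The posterior of the true prefix is at least $\delta$ if the layer is settled or $\hat M^i=M^i$, outside a further probability $2\delta$. Thus $U_{T_i}\ge A_i-2\ln(1/\delta)$. A union bound proves the first assertion.

If $\epsilon_\ell\le1/n$, then $\Upsilon\le c\ln n$ outside probability $c/n$. On the exceptional event, $\Upsilon$ is at most $n$ plus the largest negative part of the variables $U_{T_i}$ and $V_T-V_{T_i}$. Each of these variables $Z$ has $\mathbf Ee^{-Z}\le1$. So that largest negative part has mean at most $\ln(1+2\ell)$. ∎

### F. Proof of Lemma 7

By linear programming duality there is a function $\chi_t(y)$, determined by $q_t$, with
$$\sum_yW_x(y)\chi_t(y)\le H(W_x)\ \text{ for all }x,\qquad\sum_yq_t(y)\chi_t(y)=\min_{\mu W=q_t}\sum_x\mu(x)H(W_x).$$
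It can be taken from a finite set depending only on $W$. Write
$$\xi_t=[\ln W_{X_t}(Y_t)+\chi_t(Y_t)]+[-\chi_t(Y_t)-\ln q_t(Y_t)].$$
The first bracket has nonpositive mean given $(M,Y^{t-1})$. Given $Y^{t-1}$, the second has mean $\bar I_t=\max\{I(\mu):\mu W=q_t\}$. Note that $(\bar I_t,D_t)\in\mathcal K$.

Centering the two brackets and $\zeta_t$ gives three martingales with bounded increments. Let $Z^*$ be the sum of their absolute maxima up to $T$. Doob's inequality gives $\mathbf EZ^*\le c\sqrt n$.

Let $\hat k$ be the number of leading layers decoded correctly. On the event of Lemma 6, for every $s$ and every $i\le\hat k$,
$$g_i(s)\le\sum_{t\le T}\max\{s\bar I_t,(1-s)D_t\}+c(Z^*+\ln n).$$
Maximize over $i\le\hat k$ and integrate against $m$. This gives $\Phi_{\hat k}\le T+c(Z^*+\ln n)$. Finally,
$$\mathbf E\Phi_{\hat k}=\sum_k\mathbf P[\hat k\ge k](\Phi_k-\Phi_{k-1}),\qquad\mathbf P[\hat k\ge k]\ge1-\epsilon_k .\qquad∎$$

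### G. Proof of Lemma 8

Take any sequence of problems with $n\to\infty$. By Lemma 5 it suffices to consider codes with $\mathbf ET\le\Phi+c\sqrt n$.

*Step 1: reduction to a martingale.* In this proof, let $\eta=n^{-1/3}$. Let $i(s)$ be the largest maximizer of $g_i(s)$, which is nondecreasing in $s$. For each corner $s$, put $i^\pm=i(s\pm\eta)$ and $I_s=\{i^-,\dots,i^+\}$.

Reset $i(\cdot)$ to $i^-$ on $(s-\eta,s)$ and to $i^+$ on $(s,s+\eta)$. The functions $g_i$ are $n$-Lipschitz. By Lemma 1(c), the change lowers $\int g_{i(s)}(s)\,dm$ by at most $cn\eta^2$. At the corner itself we may choose any $i\in I_s$.

Outside the disjoint ranges $(T_{i^-},T_{i^+}]$, the coefficients in (6) do not depend on these choices, and the summands have nonnegative mean. Inside such a range, (2) shows that $(\alpha_t,\beta_t)=(1,\gamma^\pm)/\psi(\gamma^\pm)$. The sign is minus for $t\le T_i$ and plus afterwards.

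For $\gamma<1$, let $Q_{\gamma,\nu}$ be the output law of a maximizer of (1) with $\nu$ fixed. It is unique by strict concavity of entropy, and hence continuous in $\nu$. The optimality conditions give
$$(1-\gamma)D(W_x\|Q_{\gamma,\nu})+\gamma D(W_x\|\nu W)\le\psi(\gamma)\quad\text{for all }x.\tag{13}$$
For $\gamma=1$, omit the terms involving $Q$; inequality (13) still holds. Now
$$\xi_t+\gamma\zeta_t=\Big[(1-\gamma)\ln\frac{W_{X_t}}{Q_{\gamma,\nu_t}}(Y_t)+\gamma\ln\frac{W_{X_t}}{\nu_tW}(Y_t)\Big]+(1-\gamma)\ln\frac{Q_{\gamma,\nu_t}}{q_t}(Y_t).$$

By (13), the bracket has mean at most $\psi(\gamma)$ given $(M,Y^{t-1})$. Center it, take $\gamma=\gamma^\pm$, divide by $\psi(\gamma^\pm)$, and sum from $T_{i^-}+1$. Call the resulting martingales $Z^\pm$, and put $Z=(Z^+-Z^-)/m_s$.

A sum of $\ln(Q/q_t)(Y_t)$ between two of the times $T_i$ has exponential moment at most one. The largest of these $O(\ell^2)$ sums therefore has mean at most $c\ln n$. Choose the best $i\in I_s$ on each sample path. Then (6) and Lemma 6 give
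$$\mathbf ET\ge\Phi-cn^{1/3}+\sum_sm_s\Big(\mathbf E\max_{i\in I_s}\{g_i(s)+Z_{T_i}\}-h(s)\Big).\tag{14}$$

The conditional variance of an increment of $Z$ is a function $v(X_t,\nu_t)$, continuous in $\nu_t$. For a corner action $(\mu,\delta_r)$, the laws $Q$ equal $\mu W$ and the increment is $-\Lambda_s(\xi,\zeta)$. Hence
$$\sum_x\mu(x)v(x,\delta_r)\ge\rho_s\sigma_s^2.\tag{15}$$

*Step 2: durations.* Fix a corner $s$. For each deterministic choice $i\in I_s$, the right side of (7) is $o(n)$. Use this with $i=i^-$ and with $i=i^+$. On $(T_{i^-},T_{i^+}]$, the expected total slack is $o(n)$ for both supporting lines at $P_s$.

These two lines meet only at $P_s$. By compactness, all but $o(n)$ of the actions in this range, in expectation, lie within $o(1)$ of a corner action.

For any deterministic $i<i'$ in $I_s$, it follows that
$$V_{T_{i'}}-V_{T_i}=j_s(T_{i'}-T_i)+o_P(n).$$
By (7), the same difference is $b_i-b_{i'}+o_P(n)$. Also $g_i(s)-g_{i'}(s)=o(n)$ and $s\rho_s=(1-s)j_s$. Therefore
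$$T_{i'}-T_i=(A_{i'}-A_i)/\rho_s+o_P(n).\tag{16}$$

*Step 3: variances.* Corner actions with $\nu=\delta_r$ share one output law $q^r$. Let $\mathcal X_r$ be the union of their supports. By Lemma 1(b), every law $\mu$ on $\mathcal X_r$ with $\mu W=q^r$ gives a corner action.

Group the uses in $(T_i,T_{i'}]$ by the letter $r$ of a nearest corner action. This grouping is predictable for the receiver. Let $n_r(x)$ count the inputs $x$ in group $r$, and put $n_r=\sum_xn_r(x)$.

For $x\notin\mathcal X_r$ we have $n_r(x)=o_P(n)$. Center the output counts of the group, first in the transmitter's filtration and then in the receiver's. Comparing the results gives
$$\sum_xn_r(x)W_x=n_rq^r+o_P(n).$$
By compactness and (15), $\sum_xn_r(x)v(x,\delta_r)\ge\rho_s\sigma_s^2n_r-o_P(n)$. Continuity of $v$ and (16) now give
$$\langle Z\rangle_{T_{i'}}-\langle Z\rangle_{T_i}\ge\sigma_s^2(A_{i'}-A_i)-o_P(n).\tag{17}$$

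*Step 4: comparison with Brownian motion.* Take a bounded number of indices $i_1<\dots<i_k$ in $I_s$. We claim that
$$\mathbf E\max_l\{g_{i_l}(s)+Z_{T_{i_l}}\}\ge\mathbf E\max_l\{g_{i_l}(s)+\sigma_sB(A_{i_l})\}-o(\sqrt n).\tag{18}$$

Subtract $Z_{T_{i_1}}$, which has mean zero. The maximum is then convex and 1-Lipschitz in each increment $Z_{T_{i_{l+1}}}-Z_{T_{i_l}}$. Replace these increments by independent Gaussians, starting from the last.

To replace one, condition on the past at $T_{i_l}$. Stop the increment early if its predictable variation reaches $\sigma_s^2(A_{i_{l+1}}-A_{i_l})$. By Jensen's inequality, this does not increase the expectation. By (17) and the central limit theorem, the conditional law of the stopped increment is within Wasserstein distance $o_P(\sqrt n)$ of the required Gaussian. That distance is also bounded by $c\sqrt n$, so its mean is $o(\sqrt n)$. This proves (18).

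It remains to reduce the Brownian maximum to a bounded number of indices. For $i>i^+$, optimality of $i^+$ at $s+\eta$ gives
$$g_i(s)\le g_{i^+}(s)-\eta(A_i-A_{i^+}),$$
and a symmetric bound holds for $i<i^-$. Since $\mathbf E\sup_{a\ge0}(\sigma_sB(a)-\eta a)=\sigma_s^2/2\eta$, restricting to $I_s$ loses $O(n^{1/3})$.

Now fix $K$ and discard the indices with $g_i(s)<h(s)-K\sqrt n$. Divide $[0,n]$ into $K$ equal intervals. Among the indices with $A_i$ in a given interval, keep one with the largest $g_i(s)$. By Brownian scaling and continuity, the loss is $\sqrt n$ times a quantity that tends to zero as $K\to\infty$, uniformly over problems. Apply (18) in (14), let $n\to\infty$, and then let $K\to\infty$. ∎

### H. Proof of Lemma 9

Let the crossover probability be $p<1/2$. For $0<\gamma<1/2$, maximizing (1) gives
$$\psi(\gamma)=(1-\gamma)\ln\big(p^{-\gamma/(1-\gamma)}+(1-p)^{-\gamma/(1-\gamma)}\big)-H(W_0).$$
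This function is smooth and strictly convex. There are two maximizing actions, which are mirror images of each other.

Fix a small $\gamma_0>0$. For $\gamma\in[\gamma_0,2\gamma_0]$ and $(u,v)\in\mathcal K$,
$$1-(u+\gamma v)/\psi(\gamma)\ge c\,|(u,v)-(\rho,j)(\gamma)|^2.\tag{19}$$
To see this, expand $u+\gamma'v\le\psi(\gamma')$ with $\gamma'-\gamma$ a small multiple of $v-j$. This bounds $(v-j)^2$ by a multiple of the left side, and the bound on $(u-\rho)^2$ follows.

For an integer $k$, take $\ell=k+1$, $|\mathcal M_1|=2$ and $b_\ell=k^2$. For $1\le i\le k$, put
$$\gamma_i=\gamma_0(1+i/k),\qquad|\mathcal M_{i+1}|=\lceil e^{k^2\rho(\gamma_i)}\rceil,\qquad b_i-b_{i+1}=k^2j(\gamma_i).$$
Then $n$ is of order $k^3$. Suppose that, along a subsequence, there are codes with $\mathbf ET\le\Phi+o(k)$.

In (7), let $i(s)$ step from $i$ to $i+1$ at $s(\gamma_i)$. The right side is $o(k)$. On $(T_i,T_{i+1}]$ the coefficients are $(1,\gamma_i)/\psi(\gamma_i)$. By (2), both deviations of each layer $2,\dots,k$ carry weight at least $c/k$.

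Averaging over layers, we find an $i$ for which the range $(T_i,T_{i+1}]$ satisfies
$$\mathbf E\sum d_t=o(1),\qquad\mathbf E\Big|\sum(\xi_t,\zeta_t)-k^2(\rho,j)\Big|=o(k),\tag{20}$$
where $\rho,j$ are evaluated at $\gamma_i$. Pass to a subsequence on which $\gamma_i$ converges.

By (20), this range has expected length $k^2+o(k)$. Then (19) and the Cauchy–Schwarz inequality give
$$\mathbf E\sum|(I_t,D_t)-(\rho,j)|=o(k).\tag{21}$$
Comparing $\sum\zeta_t$ with $\sum D_t$ shows that the length is $k^2+o_P(k^2)$.

By (20), $\sum(j\xi_t-\rho\zeta_t)=o_P(k)$. Split the summand as
$$j\big[\ln W_{X_t}(Y_t)+H(W_0)\big]-\big[j\ln q_t(Y_t)+jH(W_0)+\rho\zeta_t\big].$$
The first term is a martingale difference with variance $j^2p(1-p)\ln^2\frac{1-p}p$.

The second term is known to the receiver. Its conditional means sum to $o_P(k)$ by (21). At all but $o_P(k^2)$ uses, its conditional variance is within $o(1)$ of its value under a maximizing action. So both sums, divided by $k$, converge to centered Gaussians. Their difference tends to zero, so the two limiting variances must be equal.

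As $\gamma_0\to0$, the maximizing output laws tend to the uniform law. Also $\rho\to C$ and $j\to-\ln z$, where $z=2\sqrt{p(1-p)}$. The ratio of the first standard deviation to the second tends to $(-z\ln z)/C$. But
$$-z\ln z<\frac{1-z^2}2=\frac{(1-2p)^2}2\le C,$$
the last step being Pinsker's inequality. For small $\gamma_0$ the variances differ, a contradiction. Hence $\liminf(T^*-\Phi)/k>0$. ∎

### I. Proofs of the Theorems and the Corollary

*Theorem 1.* Lemma 7 is the lower bound.

For the upper bound, first send a fixed letter $\lceil c\ln n\rceil$ times, so that every output string has probability at most $1/n$. Nested sets of these strings define a random $k\in\{0,\dots,\ell\}$, known at both ends and independent of $M$, with
$$\epsilon_i-2/n\le\mathbf P[k<i]\le(\epsilon_i-1/n)^+ .$$
Send only the first $k$ layers, with targets $\min\{\epsilon_i,1/n\}$, and guess the rest. Every original target is met.

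The tighter targets raise $\Phi_k$ by at most $c\ln n$. By Lemma 5, the expected time is at most
$$\sum_i\mathbf P[k\ge i](\Phi_i-\Phi_{i-1})+c\sqrt n\le\sum_i(1-\epsilon_i)(\Phi_i-\Phi_{i-1})+c\sqrt n .\qquad∎$$

*Corollary 1.* Put $r_i=i\ln2/k$. Since $E$ is nonincreasing, $\max_i\{sr_i+(1-s)E(r_i)\}$ converges to the supremum in the statement. The integrals converge by bounded convergence.

For sufficiency, apply Theorem 1 with $\epsilon_i=e^{-kE(r_i)}/k$. For necessity, apply it with the actual error probabilities, which are positive because $\lambda>0$. It gives $\mathbf ET\ge(1-\epsilon_\ell)\Phi-c\sqrt\Phi$, and the condition follows. ∎

*Theorem 2.* Part (a) follows from Lemmas 5 and 8. Part (b) follows from Lemma 5 and (8). Part (c) is Lemma 9. ∎
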